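# The number of energy spectra of ±J SK spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isospectral classes of the $\pm J$ SK model have been enumerated up to $N=9$. We show that for large $N$ their number is $2^{N^2/2-O(N^2/(\ln N)^{1/3})}$, which matches the number of all coupling matrices to leading exponential order. This follows from a reconstruction theorem: any sample can be enlarged by a vanishing fraction of extra spins so that all of its original couplings can be read from the degeneracies of the low-lying levels of the enlarged system.

## 1 Introduction

The Sherrington–Kirkpatrick model [1] is usually studied through quantities that self-average, and so forget the individual sample. The full list of energies and degeneracies of a sample remembers more. It fixes the thermodynamics at every temperature, and it is natural to ask how much it says about the couplings.

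Kondor and Papp [2] sorted all $\pm J$ samples with at most nine spins into *isospectral classes*, that is, sets of samples with the same energies and degeneracies. For $N=4,\dots,9$ they found
$$3,\ 7,\ 16,\ 54,\ 219,\ 1625$$
classes, and they asked whether the spectrum determines the sample up to gauge transformations and permutations. The classes under these two symmetries are the two-graphs, whose numbers are $3,7,16,54,243,2038$ [3]. Comparing the two lists shows that information is lost from $N=8$ on. Enumeration cannot tell us how serious the loss becomes as $N$ grows.

Here we prove that the loss is negligible at leading order. A sample is specified by about $N^2/2$ bits, and specifying a spectrum requires $(1-o(1))N^2/2$ bits as well.

The difficulty is that flipping a spin changes the energy by at most $2N$, so all couplings already affect the first $O(N)$ levels. Higher up, their contributions are mixed with those of many-spin excitations, and energy penalties cannot keep the two apart. We remove the unwanted excitations by arithmetic instead. Modulo a large prime, a small set of additional spins cancels all low-lying states except a chosen family. Each coupling then appears as one ternary digit of a quantity computed from the spectrum.

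Section 2 states the result and relates it to earlier work. Section 3 derives two cancellation rules, Section 4 constructs the samples, and Section 5 evaluates their spectra and completes the proof. Section 6 is a summary.

## 2 Setting up the problem

A *sample* on $N$ spins is a symmetric matrix $J$ with zero diagonal and $J_{ij}=\pm1$ for $i\ne j$. Its Hamiltonian is
$$H(s)=-\sum_{i<j}J_{ij}s_is_j,\qquad s_i=\pm1 .$$
Its *spectrum* is the list of values of $H$ with their degeneracies, or equivalently the Laurent polynomial $\sum_s x^{H(s)}$. A gauge transformation $J_{ij}\to\gamma_i\gamma_jJ_{ij}$, with $\gamma_i=\pm1$, preserves the spectrum. Let $I(N)$ be the number of different spectra. Gauge invariance gives $I(N)\le 2^{(N-1)(N-2)/2}$.

**Theorem 1.** *There is an absolute constant $c$ such that the following holds for all sufficiently large $N$ and all $n\le N-cN/(\ln N)^{1/3}$. Every sample $K$ on $n$ spins can be extended to a sample $\widehat K$ on $N$ spins, with the original couplings unchanged, in such a way that different matrices $K$ give different spectra of $\widehat K$.*

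Take the largest allowed $n$. There are $2^{n(n-1)/2}$ matrices $K$, and at most $N(N-n)$ couplings involve the added spins. This gives the following.

**Corollary 2.** *As $N\to\infty$,*
$$\log_2 I(N)=\frac{N^2}{2}-O\!\left(\frac{N^2}{(\ln N)^{1/3}}\right).$$
*Moreover, there is a family of pairwise non-isospectral samples such that every sample on $N$ spins differs from some member in only $O(N^2/(\ln N)^{1/3})$ couplings.*

We say that two spins are *linked*, $i\sim j$, if $J_{ij}=+1$. With $S=\sum_i s_i$,
$$H(s)=\frac{S^2-N}{2}-2\sum_{i<j,\ i\sim j}s_is_j. \tag{1}$$
A sample is thus a ferromagnet on the graph of links, together with a uniform antiferromagnetic interaction.

By (1), the spectrum is determined by the bivariate Ising polynomial [4] of the graph of links. It is also equivalent to the weight enumerator of a coset of the cutset code of the complete graph [5]. The numbers of these polynomials and of these enumerators are therefore $2^{(1/2-o(1))N^2}$ too.

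We know of no earlier estimate of the growth of $I(N)$. Besides [2], Boettcher and Kott [6] enumerated small samples, and non-isomorphic graphs with equal Ising spectra are studied in [4, 7]. Related questions have been asked about matrix eigenvalues, which are a different invariant. Abrams et al. [8] obtained $\exp(\Omega(n^2))$ eigenvalues of bounded integer matrices of order $n$ by writing digits into the characteristic polynomial. Xiang [9] showed that almost all graphs are determined by their generalized spectrum.

Several of our tools are familiar. Cancelling configurations modulo $p$ by a symmetry of order $p$ is standard in modular counting [10, 11]. Auxiliary spins are routinely used to make one spin model emulate another at low energy [12]. We also use the intermediate-value argument behind Knuth's balanced codes [13] and the Sidon sets of Erdős and Turán [14]. The new ingredient is a way of imposing exact constraints inside the fully connected $\pm J$ model with only $o(N)$ extra spins.

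## 3 Two cancellations for general $N$

Let $p\ge 11$ be a prime. Below, $\equiv$ means coefficientwise congruence modulo $p$, and $O(x^W)$ stands for terms with exponents at least $W$.

### 3.1 The buffer

A *buffer* is a set of $b$ spins without any links, where $b\in\{p-1,p-2\}$ and $b$ has the parity of $N$. The remaining spins form a set $D$ of even size, and we write $S_D$ for their sum. In (1) the buffer enters only through $S^2$.

**Lemma 3.** *There is a polynomial $\theta(x)$ with constant term $\pm1$, depending only on $p$ and $N$, such that whenever $|S_D|\le p/4$,*
$$\sum_{\text{buffer}}x^{\lfloor S^2/2\rfloor}\equiv\theta(x)\prod_{i\in D}s_i+O\!\left(x^{p^2/8-1}\right).$$

*Proof.* Terms with $|S|>p/2$ belong to the error. Every $S$ with $|S|<p/2$ and the parity of $N$ does occur. It has multiplicity $\binom bj$, where $j=(b+S_D-S)/2$ lies in $[0,b]$.

If $b=p-1$, then $\binom bj\equiv(-1)^j$. Put $S=2l$ and $j_0=(b+S_D)/2$. The retained terms add up to
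$$(-1)^{j_0}\sum_{|2l|<p/2}(-1)^l x^{2l^2}.$$

If $b=p-2$, then $\binom bj\equiv(-1)^j(j+1)$. Put $S=2l+1$ and $j_0=(b-1+S_D)/2$, so that $j=j_0-l$. Pairing $l$ with $-1-l$ gives
$$-(-1)^{j_0}\sum_{0<2l+1<p/2}(-1)^l(2l+1)\,x^{2l(l+1)}.$$

In both cases $S_D$ enters only through the factor $(-1)^{S_D/2}=(-1)^{|D|/2}\prod_{i\in D}s_i$. ∎

The buffer therefore does two things modulo $p$. It removes the uniform antiferromagnetic interaction, and it gives every other spin the signed weight $s_i$.

### 3.2 Checks

For a spin $\chi\in D$, let $f_\chi=\sum_{j\sim\chi}s_j$. Once the buffer has been summed out, the sum over $s_\chi$ produces the factor
$$\sum_{s_\chi=\pm1}s_\chi\, x^{-2s_\chi f_\chi}=x^{-2f_\chi}-x^{2f_\chi}. \tag{2}$$
This vanishes exactly when $f_\chi=0$. A single spin can thus forbid one value of a linear form in the other spins. We call a spin used in this way a *check*. Checks will never be linked to each other, so their factors multiply.

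## 4 The samples

### 4.1 Parameters

Let $\Lambda$ be an absolute constant to be fixed shortly. By Bertrand's postulate there is a prime $p$ with
$$\frac{\Lambda N}{(\ln N)^{1/3}}\le p\le\frac{2\Lambda N}{(\ln N)^{1/3}}.$$
Set
$$L=\Big\lfloor \frac{\ln N}{3}\Big\rfloor,\qquad T=\Big\lceil\frac{25N^2}{L}\Big\rceil,\qquad k=\Big\lceil\frac{20T}{p}\Big\rceil,$$
$$W=\frac{pk}{2},\qquad m=\Big\lfloor\frac p{100}\Big\rfloor,\qquad r=\Big\lceil\frac Nm\Big\rceil+2.$$
For large $N$ we have $rk=O(N^3/(p^2\ln N))=O(p/\Lambda^3)$, with absolute implied constants. Fix $\Lambda$ so that
$$30rk\le p/100 \tag{3}$$
for all large $N$. For large $N$ we also have
$$3\le r\le k,\qquad L\le k,\qquad 9^L\le p,\qquad 6p+4\le N,\qquad W\ge10T.$$

We need two lists of integers.

*Labels.* Choose a prime $\ell$ between $N$ and $2N$, and for $0\le v<N$ put $\nu_v=2\ell v+(v^2\bmod\ell)$. Then $\nu_v<8N^2$. The sum $\nu_v+\nu_w$ determines $v+w$ and $v^2+w^2\bmod \ell$, and hence the pair $\{v,w\}$ [14]. Write
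$$\nu_v=Lq_v+t_v\quad(0\le t_v<L),\qquad \tau_v=3(N+q_v).$$
For large $N$ we have $\tau_v+N\le T$.

*Costs.* Let $2^a\le p<2^{a+1}$. Let $h_1,\dots,h_M$ be the list $1,2,4,\dots,2^a$, followed by $\lceil T/2^a\rceil$ further copies of $2^a$. Every integer in $[0,T]$ is the sum of a sublist. Also $h_j\le p$, and $M\le k$ for large $N$.

### 4.2 Spins and links

The $N$ spins fall into five groups. The first three form the *core*. Each core spin has a reference value $\eta_i=\pm1$, called its *sign*. We write $s_i=\eta_i(1-2u_i)$ and say that $i$ is *flipped* if $u_i=1$.

| Group | Size | Signs |
|---|---|---|
| Frame $F=C\cup A_1\cup A_2$ | $p$, $p+2$, $p+2$ | $-1$ on $C$, $+1$ on $A_1\cup A_2$ |
| Main spins $V$ | $n'$ | constant on blocks |
| Auxiliary spins $Y$ | see Sec. 4.3 | see Sec. 4.3 |
| Checks $X$ | see Sec. 4.3 | none |
| Buffer | $b$ | none |

The sizes of $X$ and $Y$ will depend only on $N$, with $|X|+|Y|\le p/100$. The main group takes all remaining spins, so $n'\ge N-5p\ge p+4$. We call the spins of $F\cup V$ *stiff* and all others *soft*.

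Number the main spins $0,\dots,n'-1$. Fix a partition of $V$ into blocks $V_1,\dots,V_r$ of size at most $m$, with empty blocks allowed. Start from the total $\sum_{i\in F}\eta_i=p+4$, and give each block in turn a sign $\eta_\alpha$ opposite to the running total (either sign if the total is zero). Since $n'\ge p+4$, the total enters $[-m,m]$, and it then stays there. Thus
$$\Big|\sum_{i\in F\cup V}\eta_i\Big|\le m. \tag{4}$$

Now let $K$ be any sample on $V$ for which the all-plus configuration is a ground state. We define a sample $J(K)$ on all $N$ spins. Its couplings among stiff spins are
$$J_{vw}=\eta_v\eta_wK_{vw}\quad(v,w\in V),\qquad J_{ij}=\eta_i\eta_j\quad(i\in F,\ j\in F\cup V). \tag{5}$$
For $v\in V$ put
$$\varphi_v=\eta_v\sum_{j\in F\cup V,\ j\sim v}\eta_j .$$
Since $|\varphi_v|<N$, we have $0\le\tau_v-\varphi_v\le T$. We can therefore choose $M_v\subseteq\{1,\dots,M\}$ with
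$$\varphi_v+\sum_{j\in M_v}h_j=\tau_v. \tag{6}$$

To give a soft spin the *offset* $o$, where $|o|\le p$, means to link it to all of $C$ and to the first $p+o$ spins of $A_1\cup A_2$. When no frame spin is flipped, these neighbours sum to $o$. Each auxiliary spin $y$ will have a *cost* $h(y)\in[0,p]$, and it receives the offset $\eta_yh(y)$. Its only other links will be to checks.

### 4.3 Equations and their checks

For each block $\alpha$ we introduce the auxiliary spins in the following table and impose the equations shown. Each equation has a *range* $R$, whose role is explained below.

| New spins | Sign | Cost | Equation | $R$ |
|---|---|---|---|---|
| $y_\alpha$ | $-\eta_\alpha$ | $0$ | (E1) $\sum_{v\in V_\alpha}u_v=u(y_\alpha)$ | $k$ |
| $y'_\alpha$ | $\eta_\alpha$ | $0$ | (E2) $u(y'_\alpha)=u(y_\alpha)$ | $3$ |
| $y_{\alpha j}$, for $1\le j\le M$ | $-\eta_\alpha$ | $h_j$ | (E3) $\sum_{v\in V_\alpha:\,j\in M_v}u_v=u(y_{\alpha j})$ | $3$ |
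| $z_{\alpha j}^1,z_{\alpha j}^2,z_{\alpha j}^3$, for $1\le j<L$ | $-\eta_\alpha$ | $0$ | (E4) $\sum_{v\in V_\alpha:\,t_v\ge j}u_v=\sum_{i=1}^3u(z^i_{\alpha j})$ | $3$ |

Let $y_\alpha^+$ be whichever of $y_\alpha,y'_\alpha$ has sign $+1$. We add one further equation, with range $k$:
$$\sum_{\alpha=1}^r u(y_\alpha^+)=2. \tag{E5}$$

The signs were chosen so that every equation can be written as $\Delta=0$, where
$$\Delta=\sum_{i\in P}\eta_iu_i-a_0,\qquad P\subseteq V\cup Y,\qquad a_0\in\{0,2\}.$$
For each equation and each integer $d$ with $1\le|d|\le R$, introduce one check. Link it to all of $P$, and give it the offset $2(a_0+d)-\sum_{i\in P}\eta_i$. When no frame spin is flipped, this check has
$$f_\chi=2(d-\Delta). \tag{7}$$

Finally, we add *frame checks*. For each $j=0,\dots,2k$, one check is linked to $C$, to $A_1$, and to the first $j$ spins of $A_2$. A second family is obtained by exchanging $A_1$ and $A_2$. There are no other links.

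Each block contributes at most $5k$ auxiliary spins and $16k$ checks. Equation (E5) and the frame contribute another $6k+2$ checks. Hence $|X|+|Y|\le30rk\le p/100$ by (3), as required. The offsets of the checks are admissible, since their absolute values are at most $2k+4+m+|Y|<p$.

## 5 The energy spectra

Throughout Secs. 5.1–5.3 the partition and the signs are fixed, while $K$ varies. We prove the following.

**Proposition 4.** *The spectrum of $J(K)$ determines $K_{vw}$ for all $v,w$ lying in different blocks.*

### 5.1 The low-energy landscape

Define
$$e(s)=-2\sum_{\substack{i<j\text{ in the core}\\ i\sim j}}(s_is_j-\eta_i\eta_j),\qquad g(s)=e(s)-2\sum_{\chi\in X}s_\chi f_\chi,$$
$$\mathcal E(s)=\lfloor S^2/2\rfloor+g(s).$$
By (1), $H-\mathcal E$ does not depend on $s$. If $U$ is the set of flipped core spins, then
$$e(s)=4\sum_{i\in U}\eta_i\sum_{\substack{j\text{ in the core}\\ j\sim i}}\eta_j\;-\;8\sum_{\substack{i<j\text{ in }U\\ i\sim j}}\eta_i\eta_j. \tag{8}$$

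Suppose first that no stiff spin is flipped. Then $e(s)=4\sum_yh(y)u_y\ge0$. Every check has $|f_\chi|\le4k$. For equation checks this follows from (7), because $|d|\le k$ and $|\Delta|\le r\le k$. For frame checks, $f_\chi=j+2$. Consequently
$$\mathcal E(s)\ge-8k|X|\ge-0.08\,pk. \tag{9}$$

Now let $s$ be any configuration in which fewer than half of the frame spins are flipped. Since $|F|$ is odd, exactly one of $s$ and $-s$ has this property. Let $U_0$ be the set of flipped stiff spins, and let $s^\circ$ be obtained by returning them to their reference values. Then
$$\mathcal E(s)-\mathcal E(s^\circ)=2\sum_{i\in U_0,\ j\notin U_0}J_{ij}s_i^\circ s_j^\circ .$$
There are three kinds of terms.

- Pairs of stiff spins that include a frame spin contribute $+1$ each, by (5). There are at least $|U_0||F|/2$ of them.
- Pairs of main spins contribute $K_{ij}$. Their total is nonnegative, because all-plus is a ground state of $K$.
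- Pairs with $j$ soft contribute at least $-1.01\,p\,|U_0|$ in total.

Since $|F|>3p$, we obtain
$$\mathcal E(s)\ge\mathcal E(s^\circ)+0.98\,p\,|U_0|. \tag{10}$$

This has two consequences. First, the minimum of $\mathcal E$ is attained with no stiff spin flipped. On such configurations $\mathcal E$ is the same function of the soft spins for every $K$: this holds for $S$ and $e$, for the frame checks, and by (7) for the equation checks. Thus $\min\mathcal E$ is independent of $K$. Since $\mathcal E=H-\min H+\min\mathcal E$, the spectrum determines
$$Z(x)=\sum_s x^{\mathcal E(s)}.$$

Second, $|U_0|>k$ implies $\mathcal E(s)\ge0.9\,pk>W$, by (9) and (10). Hence
$$Z(x)=2\sum_{s:\ |U_0|\le k}x^{\mathcal E(s)}+O(x^W), \tag{11}$$
where the factor 2 accounts for $s\to-s$.

### 5.2 The spectrum modulo $p$

Fix all spins outside the buffer, with $|U_0|\le k$. By (3) and (4),
$$|S_D|\le m+2k+|X|+|Y|\le p/4,$$
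so Lemma 3 applies.

To control its error term, note that $g$ does not involve the buffer, and that some buffer state has $|S|\le1$. For that state $g=\mathcal E$, so (9) and (10) give $g\ge-0.08\,pk$. After multiplication by $x^g$, the error in Lemma 3 therefore has exponents at least $p^2/8-1-0.08\,pk$. This exceeds $W$, by (3).

We now sum over the buffer and then over the checks, using (2). Equation (11) becomes
$$Z(x)\equiv2\theta(x)\sum_{\substack{\text{core states}\\ |U_0|\le k}}\Big(\prod_{i\in\text{core}}s_i\Big)\,x^{e(s)}\prod_{\chi\in X}\big(x^{-2f_\chi}-x^{2f_\chi}\big)+O(x^W). \tag{12}$$
Most of these terms cancel or vanish, in three steps.

*Flips in $C$.* Every permutation of $C$ preserves the sample. Terms with exactly $j$ flips in $C$ therefore come in groups of $\binom pj$ equal terms. For $1\le j\le k<p$ these vanish modulo $p$. We may assume that $C$ is unflipped.

*Flips in $A_1$ and $A_2$.* Let these sets contain $n_1$ and $n_2$ flips, and suppose $n_1\ge1$. Write $f_0,\dots,f_{2k}$ for the fields of the first family of frame checks. Then
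$$f_0=2-2n_1\le0,\qquad f_{2k}\ge2+2k-2(n_1+n_2)>0,\qquad f_{j+1}-f_j=\pm1 .$$
Some $f_j$ is zero, so the term vanishes. The second family excludes $n_2\ge1$ in the same way. The whole frame is now unflipped, and (7) applies.

*Violated equations.* If an equation has $0<|\Delta|\le R$, its check with $d=\Delta$ annihilates the term. For (E1) we have $|\Delta|\le k$, because at most $k$ main spins are flipped. So (E1) must hold, and each block contains at most one flip. It follows that $|\Delta|\le3$ for (E2)–(E4), while $|\Delta|\le r\le k$ for (E5). These equations must hold as well.

Only the solutions of (E1)–(E5) with unflipped frame remain. On all of them the equation checks have $f_\chi=2d$ and the frame checks have $f_\chi=j+2$. The product over checks is therefore one fixed Laurent polynomial $\Psi(x)$, independent of the solution and of $K$. Its lowest term has coefficient $\pm1$ and a negative exponent.

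The solutions are easy to list. By (E1), (E2) and (E5), exactly two main spins $v,w$ are flipped, and they lie in different blocks. Every such pair is allowed. Given the pair, (E1)–(E3) fix all spins of type $y$. Exactly $t_v+t_w$ of the equations (E4) have left side 1, and each of these has three solutions.

The resulting $3^{t_v+t_w}$ states have equally many flips, and so enter (12) with the same sign. By (6) and (8), they all have
$$e(s)=4(\tau_v+\tau_w)-8\eta_v\eta_w\mathbf 1_{v\sim w}.$$
We have proved that
$$Z(x)\equiv2\,\theta(x)\,\Psi(x)\,\Phi(x)+O(x^W), \tag{13}$$
where
$$\Phi(x)=\sum_{\substack{\{v,w\}\\ \text{in different blocks}}}\pm\,3^{t_v+t_w}\,x^{4(\tau_v+\tau_w)-8\eta_v\eta_w\mathbf 1_{v\sim w}}. \tag{14}$$
The signs in (14) may depend on $K$, but we shall not need them.

### 5.3 Reading off the couplings

The factor $2\theta\Psi$ is known, and it is invertible as a Laurent series over the integers modulo $p$. Its lowest exponent is negative, so dividing by it keeps the error in (13) within $O(x^W)$. All exponents of $\Phi$ are at most $8T+8<W$. The spectrum therefore determines $\Phi$ modulo $p$.

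Each $\tau_v$ is a multiple of 3. An exponent in (14) is thus divisible by 3 exactly when the pair is not linked. For each integer $\lambda$, the coefficient of $x^{24N+12\lambda}$ in $\Phi$ is
$$c_\lambda=\sum\pm\,3^{t_v+t_w},$$
where the sum runs over the unlinked pairs in different blocks with $q_v+q_w=\lambda$.

For these pairs $\nu_v+\nu_w=L\lambda+t_v+t_w$. By the property of the labels, different pairs have different values of $t_v+t_w$, and all these values are at most $2L-2$. Hence
$$|c_\lambda|\le\frac{3^{2L-1}-1}{2}<\frac p2,$$
so the residue of $c_\lambda$ modulo $p$ determines the integer $c_\lambda$.

An integer has a unique expansion in base 3 with digits $0,\pm1$. A nonzero digit of $c_\lambda$ in position $t$ marks the unique pair with $\nu_v+\nu_w=L\lambda+t$ as unlinked. All other pairs in different blocks are linked. We now know $J_{vw}$ for every pair in different blocks, and (5) gives $K_{vw}$. This proves Proposition 4. ∎

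### 5.4 Arbitrary samples: proof of Theorem 1

It remains to recover the couplings within blocks and to remove the assumption on the ground state. Put $n=n'-m-1$. Then
$$N-n\le6p\le\frac{12\Lambda N}{(\ln N)^{1/3}}.$$
It suffices to treat this $n$, since a smaller sample can first be extended by positive couplings.

Distribute the $n$ original spins among $V_1,\dots,V_{r-2}$ in a fixed way. This is possible because $(r-2)m\ge N$. Let $V_{r-1}=\{\beta_1,\dots,\beta_m\}$ and $V_r=\{\omega\}$ consist of new spins.

Given any sample $K$ on the original spins, extend it to a sample $K^\sharp$ on $V$ as follows. If $w\ne v$ is the $j$-th spin in the block of an original spin $v$, set
$$K^\sharp_{v\beta_j}=K_{vw}.$$
Set all other new couplings equal to $+1$, including those of $\omega$. Every entry of $K$ now occurs, in a known position, as a coupling of $K^\sharp$ between different blocks.

Choose a ground state $\gamma$ of $K^\sharp$ and put $K'_{vw}=\gamma_v\gamma_wK^\sharp_{vw}$. The all-plus configuration is a ground state of $K'$. By Proposition 4, the spectrum of $J(K')$ determines all couplings of $K'$ between different blocks. Among them are $K'_{\omega v}=\gamma_\omega\gamma_v$. For $v,w\ne\omega$ in different blocks we therefore recover
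$$K^\sharp_{vw}=K'_{vw}\,K'_{\omega v}\,K'_{\omega w},$$
and with these, all of $K$.

Finally, let $\widehat K$ be obtained from $J(K')$ by the gauge transformation with factors $\eta_v\gamma_v$ on $V$ and $+1$ elsewhere. It has the same spectrum as $J(K')$, and its restriction to the original spins is $K$. This proves Theorem 1 with $c=12\Lambda$. ∎

## 6 Summary

The isospectral classes of the $\pm J$ SK model, previously counted for $N\le9$, number $2^{(1/2-o(1))N^2}$. The constant $1/2$ cannot be improved. Spectra, symmetry classes and coupling matrices thus have the same leading growth rate.

The reconstruction uses only a small part of the spectrum. It needs the degeneracies modulo one prime $p<N$, and only for levels within $O(N^2/\ln N)$ of the ground state. For such a modulus this window has the smallest possible order, since each level supplies at most $\log_2N$ bits.

The theorem is asymptotic, and its constants are too large to say anything about sizes accessible to enumeration. It shows that the samples $\widehat K$ have pairwise different spectra, but it does not exclude isospectral partners outside this family. Whether almost every sample is determined by its spectrum up to gauge transformations and permutations remains open.
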